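# The real Section Conjecture for higher stacks over the integers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the real Section Conjecture in étale homotopy theory for every quasi-compact and quasi-separated (qcqs) higher Artin stack. No base field is needed, and there is no hypothesis of finite type, nilpotence or triangulability. We also compute the homotopy groups of the anima of sections at all primes, and classify the maps from the classifying anima of any finite group to the étale homotopy type of a qcqs scheme. Finally, we show that in characteristic $0$, sections force rational points on all varieties only over real closed and algebraically closed fields.

**Contents.** 1. Introduction · 2. Profinite homotopy theory · 3. The Section Conjecture for stacks · 4. Proofs of the main theorems

## 1. Introduction

We compare the real points of a stack $X$ with its profinite étale homotopy type $\Pi(X)$. Throughout, $G=\mathbb Z/2$.

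If $X$ is defined over a field $k$, each $a\in X(k)$ yields a section $a_*$ of $\Pi(X)\to\Pi(k)=B\mathrm{Gal}_k$. Sending $a$ to the homotopy class of $a_*$ defines the *Kummer map*. Grothendieck's Section Conjecture predicts that this map is bijective for proper hyperbolic curves over finitely generated extensions of $\mathbb Q$.

### 1.1. The real Section Conjecture

Over $\mathbb R$, the class of $a_*$ depends only on the component of $X(\mathbb R)$ containing $a$. One asks whether components and classes of sections correspond bijectively. For smooth curves of positive genus this is due to Mochizuki [Moc], with a pro-$2$ refinement by Wickelgren [Wi].

For a profinite anima $A$ over $BG$, write $\operatorname{Sec}A$ for its profinite anima of sections. Our starting point is the following theorem.

**Theorem 1.1** (Holzschuh [Hol, Theorems A and B]). *Let $X$ be a scheme of finite type over $\mathbb R$ such that $X(\mathbb C)$ is a finite-dimensional $G$-CW complex. Then $X(\mathbb R)^\wedge_2\simeq\operatorname{Sec}(\Pi(X)^\wedge_2)$. If $\Pi(X_{\mathbb C})$ is pronilpotent, then also $X(\mathbb R)^\wedge_2\simeq(\operatorname{Sec}\Pi(X))^\wedge_2$.*

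The non-nilpotent case is left open there. The proof applies the Sullivan Conjecture to $X(\mathbb C)$, so it needs a finite-dimensional topological model of the étale homotopy type. Complex points do not supply such a model for arithmetic schemes, or for stacks such as $B\mathrm{GL}_n$.

### 1.2. The Section Conjecture without a base field

By a *stack* we mean a qcqs higher Artin stack (Definition 3.1). This includes all qcqs schemes, algebraic spaces and algebraic stacks, with arbitrary stabilisers.

A stack has a *real homotopy type* $\Pi_r(X)$. For a scheme, this is the profinite shape of the real spectrum $X_r$. For a variety over $\mathbb R$, it is the profinite completion of $X(\mathbb R)$.

If $2$ is invertible on $X$, adjoining $i=\sqrt{-1}$ gives a double cover $X[i]\to X$, and hence a map $\Pi(X)\to BG$. Over a real closed field, this is the structure map. We construct a Kummer map
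$$\kappa\colon\Pi_r(X)\to\operatorname{Sec}\Pi(X).$$

For arbitrary $X$, call a map $BG\to\Pi(X)$ *archimedean* if its composite with $\Pi(X)\to\Pi(\mathbb Z)$ is not nullhomotopic. These maps form a profinite anima $\operatorname{Arch}\Pi(X)$. We will see that it equals $BG\times\operatorname{Sec}\Pi(X)$ when $2$ is invertible. In general, the Kummer map takes the form $BG\times\Pi_r(X)\to\operatorname{Arch}\Pi(X)$.

### 1.3. Overview of results

**Theorem A.** *Let $X$ be a qcqs higher Artin stack.*

1. *The Kummer map $BG\times\Pi_r(X)\to\operatorname{Arch}\Pi(X)$ is an equivalence after $2$-profinite completion. In particular, the components of $\Pi_r(X)$ correspond bijectively to the homotopy classes of archimedean maps $BG\to\Pi(X)$.*
2. *If $2$ is invertible on $X$, for instance if $X$ is defined over a real closed field, then both maps*
$$\Pi_r(X)^\wedge_2\longrightarrow(\operatorname{Sec}\Pi(X))^\wedge_2\longrightarrow\operatorname{Sec}(\Pi(X)^\wedge_2)$$
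*are equivalences. In particular, $X$ satisfies both the full and the pro-$2$ real Section Conjecture.*

For schemes, $G$ can be replaced by any finite group. The result extends the Artin–Schreier theorem from absolute Galois groups to étale homotopy types.

**Theorem B.** *Let $X$ be a qcqs scheme and $\Gamma$ a finite group. The map*
$$\Pi(X)\ \sqcup\coprod_{\chi\colon\Gamma\twoheadrightarrow G}\operatorname{Arch}\Pi(X)\longrightarrow\Pi(X)^{B\Gamma},$$
*given by constant maps and by precomposition with $B\chi$, is an equivalence. Consequently*
$$[B\Gamma,\Pi(X)]=\pi_0X\ \sqcup\ \big(\operatorname{Epi}(\Gamma,G)\times\pi_0X_r\big).$$

The $2$-completion in Theorem A cannot be omitted, even for $\mathbb P^1_{\mathbb R}$. Our third result computes the homotopy groups before completion.

**Theorem C.** *Let $X$ be a stack over $\mathbb Z[1/2]$, let $x$ be a point of $\Pi_r(X)$, and put $K=\Pi(X[i])$, pointed by $s=\kappa(x)$. Let $N$ be the kernel of $\pi_1(\Pi_r(X),x)\to\pi_1K$. Let $F$ be the connected profinite covering of the component of $x$ with fundamental group $N$, and let $N'$ be the kernel of the maximal pro-$2$ quotient of $N$. Then*
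$$\pi_1(\operatorname{Sec}\Pi(X),s)=\pi_1(\Pi_r(X),x)/N',$$
$$\pi_n(\operatorname{Sec}\Pi(X),s)=\pi_n(F^\wedge_2)\times\prod_{\ell\neq2}\big(\pi_n(K)_\ell\big)^G\qquad(n\ge2),$$
*where the subscript $\ell$ denotes the pro-$\ell$ part.*

Theorem A fails if either quasi-compactness or quasi-separatedness is dropped (Example 4.6). The last result shows that its conclusion does not extend to other fields of characteristic $0$.

**Theorem D.** *For a field $k$ of characteristic $0$, the following are equivalent.*

1. *The Kummer map is surjective for every $k$-scheme of finite type.*
2. *Every geometrically connected affine $k$-scheme $X$ of finite type for which $\Pi(X)\to\Pi(k)$ has a section has a rational point.*
3. *The field $k$ is real closed or algebraically closed.*

**Remark 1.2.** The main difficulty in Theorem A is that sections do not satisfy descent along an arbitrary atlas. For example, the classifying stack of $G$ over $\mathbb R$ has two classes of sections, and its standard atlas sees only one. We prove that descent does hold along the *Weil restriction* of an atlas (Theorem 4.3). Near a generic point of the stack, this Weil restriction behaves like a fibration with coinduced fibres, so every section lifts. To pass from generic points to the whole stack, we prove descent with coefficients in arbitrary families of $2$-profinite anima.

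### 1.4. Related work

The closest earlier result is Theorem 1.1. Pál used Smith theory to prove the real Section Conjecture for a large class of varieties [Pa1]. He also showed that étale homotopy separates the real components of smooth affine or projective varieties [Pa2]. The formulation through homotopy fixed points follows Quick [Qu].

The view of the real spectrum as a fixed locus in the étale topos is Scheiderer's [Sch], developed further by Elmanto and Shah [ES]. Our Kummer map is a form of his comparison morphism.

Real loci of stacks are studied by Ambrosi and de Gaay Fortman [AGF]. Mantovani, Matszangosz and Wendt [MMW] describe real realisations of smooth quotient stacks through the conjugation action on the groupoid of complex points. For classifying stacks, the topological prototype of Theorem A is the theorem of Dwyer and Zabrodsky [DZ]. The prototypes of Theorems B and D are those of Miller [Mi] and of Dror Farjoun and Zabrodsky [DFZ].

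Several techniques are borrowed. The use of Lannes' functor to commute homotopy fixed points with pushouts is taken from Lurie's lectures [Lu, Lecture 28]. Arguments by a minimal degree and a minimal closed subscheme occur in the work of Bhatt and Mathew [BM]. Improving an atlas by Weil restriction is in the spirit of [LMB, Chapter 6].

### 1.5. Linear overview

Section 2 derives the required properties of $\operatorname{Sec}$ from Lannes' theorem. Section 3 introduces the two homotopy types of a stack, the Kummer map, and families. Section 4 treats schemes first, then proves the descent theorem, and deduces Theorems A–D.

**Notation and conventions.** We use $\infty$-categories and say *anima* for homotopy types. We write $\mathbf P$ for profinite anima and $\mathbf P_p$ for $p$-profinite anima. For $A\in\mathbf P$ and $B$ a $\pi$-finite anima, $A^B$ is the profinite anima of maps. We put $X[i]=X\times\operatorname{Spec}\mathbb Z[t]/(t^2+1)$. Complexes are indexed cohomologically, and functors on them are derived. Pullbacks of sheaves are often omitted from the notation.

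## 2. Profinite homotopy theory

In this section $p$ is a prime. Cohomology $H^*$ and cochains $C^*$ have coefficients in $\mathbb F_p$.

### 2.1. Profinite anima and their cohomology

**Recollection 2.1** (see [SAG, Appendix E], [DAG], [Hol, §2]).

1. Objects of $\mathbf P$ (of $\mathbf P_p$) correspond to left exact functors from $\pi$-finite ($p$-finite) anima to anima. The inclusion $\mathbf P_p\subset\mathbf P$ preserves limits. Passing to the underlying anima preserves limits and detects equivalences.
2. The functor $C^*$ takes colimits, formed in $\mathbf P$ or in $\mathbf P_p$, to limits. It takes cofiltered limits to filtered colimits. A map is an *$\mathbb F_p$-equivalence*, meaning an isomorphism on $H^*$, if and only if its $p$-completion is an equivalence. Such a map is bijective on $\pi_0$.
3. For a finite group $\Gamma$, homotopy orbits give an equivalence $\operatorname{Fun}(B\Gamma,\mathbf P)\simeq\mathbf P_{/B\Gamma}$, whose inverse takes fibres. Homotopy fixed points correspond to sections.
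4. If $A\to B\leftarrow A'$ is a diagram in $\mathbf P$ with $B\in\mathbf P_p$, then $C^*(A\times_BA')\simeq C^*A\otimes_{C^*B}C^*A'$.
5. If $A_0\to A$ is surjective on $\pi_0$, with Čech nerve $A_\bullet$, then $C^*A\simeq\operatorname{Tot}C^*A_\bullet$.
6. A simply connected profinite anima is the product of its $\ell$-completions. If a finite $p$-group $P$ acts on a simply connected $K$ whose homotopy groups have order prime to $p$, then $K^{hP}$ is nonempty and simply connected, and $\pi_n(K^{hP})=\pi_n(K)^P$.

Statement (4) follows from Dwyer's convergence theorem for the Eilenberg–Moore spectral sequence [Dw] by passing to limits. For (5), write the map as a cofiltered limit of maps of $\pi$-finite anima, and replace each target by the image. Then use that $\operatorname{Tot}$ commutes with filtered colimits of complexes in degrees $\ge0$. The second part of (6) is obstruction theory.

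### 2.2. Homotopy fixed points and Lannes' functor

Put $MA=A^{B\mathbb Z/p}$. For $A$ over $B\mathbb Z/p$, let $\operatorname{Sec}A$ be the fibre of $MA\to M(B\mathbb Z/p)$ over the identity.

The group $B\mathbb Z/p$ acts on these mapping anima by translating the source, and the component of the identity is a torsor under it. Hence the open and closed part of $MA$ over that component is naturally
$$(MA)_{\mathrm{id}}\simeq B\mathbb Z/p\times\operatorname{Sec}A.\tag{2.1}$$
In particular, $C^*\operatorname{Sec}A$ is a natural retract of $C^*MA$.

Let $\mathrm T$ be the left adjoint of $H^*(B\mathbb Z/p)\otimes-$ on unstable modules over the Steenrod algebra. Evaluation induces a map $\lambda_A\colon\mathrm TH^*A\to H^*MA$.

**Theorem 2.2** (Lannes [La]; see also [DS], [Mor]). *The functor $\mathrm T$ is exact and commutes with suspension. The map $\lambda_A$ is an isomorphism when $A$ is $p$-finite.*

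**Lemma 2.3.** *The map $\lambda_A$ is an isomorphism for every $A\in\mathbf P$.*

*Proof.* By passing to limits and components, we may assume that $A$ is connected and $\pi$-finite.

Suppose first that $\pi_1A$ is a $p$-group. Complete the universal cover at $p$ and take homotopy orbits under $\pi_1A$. This gives a map $A\to\bar A$ with $\bar A$ $p$-finite. Its fibre is simply connected, with homotopy groups of order prime to $p$. By 2.1(6), the same holds for all fibres of $MA\to M\bar A$. Both maps are therefore $\mathbb F_p$-equivalences, and Theorem 2.2 applies.

In general, let $A'\to A$ be the covering belonging to a Sylow $p$-subgroup of $\pi_1A$. The transfer shows that
$$H^*A\to H^*A'\rightrightarrows H^*(A'\times_AA')$$
is an equaliser. Each fibre of $MA'\to MA$ is the fixed set of an action of $\mathbb Z/p$ on a fibre of $A'\to A$, so its cardinality is again prime to $p$. Since $M$ preserves fibre products, we get the corresponding equaliser for $H^*MA$. All fundamental groups of $A'$ and $A'\times_AA'$ are $p$-groups. The first case and the exactness of $\mathrm T$ finish the proof. ∎

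Call a square in $\mathbf P$ an *$\mathbb F_p$-pushout* if $C^*$ takes it to a pullback.

**Proposition 2.4.**

1. *The functors $M$ and $\operatorname{Sec}$ preserve $\mathbb F_p$-equivalences and $\mathbb F_p$-pushouts. So does $(-)^{hP}$, for every finite $p$-group $P$.*
2. *Let $A_\bullet\to A$ be an augmented simplicial object over $B\mathbb Z/p$ such that $0\to H^*A\to H^*A_0\to H^*A_1\to\cdots$ is exact. Then $C^*\operatorname{Sec}A\simeq\operatorname{Tot}C^*\operatorname{Sec}A_\bullet$.*

*Proof.* By Lemma 2.3, $M$ preserves $\mathbb F_p$-equivalences. It therefore suffices to treat an actual pushout $D=B\sqcup_AC$. Put $Q=MB\sqcup_{MA}MC$. The Mayer–Vietoris sequence
$$\Sigma(H^*B\oplus H^*C)\to\Sigma H^*A\to H^*D\to H^*B\oplus H^*C\to H^*A$$
is an exact sequence of unstable modules. Evaluation maps it to the sequence for $B\mathbb Z/p\times Q$. By adjunction, its image under $\mathrm T$ maps to the sequence for $Q$. Theorem 2.2, Lemma 2.3 and the five lemma show that $\mathrm TH^*D\to H^*Q$ is an isomorphism. This map factors through $\lambda_D$, so $Q\to MD$ is an $\mathbb F_p$-equivalence.

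In the situation of (2), Lemma 2.3 and the exactness of $\mathrm T$ show that $0\to H^*MA\to H^*MA_0\to\cdots$ is exact. The spectral sequence of the totalisation gives $C^*MA\simeq\operatorname{Tot}C^*MA_\bullet$.

All assertions about $\operatorname{Sec}$ follow by taking retracts.

For $P=\mathbb Z/p$ we have $K^{hP}=\operatorname{Sec}(K_{hP})$ and $C^*(K_{hP})=(C^*K)^{hP}$, which gives the assertion about $(-)^{hP}$. For general $P$, use induction and $K^{hP}=(K^{hN})^{hP/N}$ for a normal subgroup $N$ of index $p$. ∎

## 3. The Section Conjecture for stacks

### 3.1. The étale and real homotopy types

**Definition 3.1** (cf. [TV, §1.3.3]). Consider étale sheaves of anima on affine schemes. Affine schemes have *level $\le0$*. A sheaf $X$ has *level $\le n$* if the following hold:

- for all affine $S,S'\to X$, the sheaf $S\times_XS'$ has level $\le n-1$;
- there is a smooth effective epimorphism $U\to X$ with $U$ affine.

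Smoothness is defined along with this induction, by testing on atlases. A *stack* is a sheaf of some finite level. A *cover* is a smooth effective epimorphism of stacks.

Stacks of level $\le n$ are closed under fibre products. If $Y$ is a sheaf over $\mathbb Z[1/2]$ and $Y[i]$ has level $\le n$, then so does $Y$. This follows by induction on $n$ from Galois descent for affine schemes.

A family of étale maps is a *real étale cover* if it is jointly surjective on real spectra. Write $a_{\text{ét}}$ and $a_{\text{rét}}$ for the two sheafifications.

**Definition 3.2.** For a presheaf $X$, define $\Pi(X)$ and $\Pi_r(X)$ in $\mathbf P$ by
$$\operatorname{Map}(\Pi(X),K)=\operatorname{Map}(X,a_{\text{ét}}K),\qquad\operatorname{Map}(\Pi_r(X),K)=\operatorname{Map}(X,a_{\text{rét}}K),$$
where $K$ runs through the $\pi$-finite anima.

**Recollection 3.3.** Each of these functors takes the Čech nerve of a local epimorphism, for the respective topology, to a colimit diagram. On qcqs schemes, both take Nisnevich squares to pushouts and preserve cofiltered limits with affine transition maps.

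For a qcqs scheme, $\Pi(X)$ is the usual profinite étale homotopy type, and $\Pi_r(X)$ is the profinite shape of $X_r$ ([Sch, Theorem 1.3], [ES]). Thus $\pi_0\Pi_r(X)=\pi_0X_r$. For $X$ of finite type over $\mathbb R$, semialgebraic triangulation and Zariski descent identify $\Pi_r(X)$ with the profinite completion of $X(\mathbb R)$; cf. [Del].

**Lemma 3.4.** *Let $\mathcal O$ be a henselian local ring with residue field $k$. Then $\Pi(\mathcal O)\simeq\Pi(k)=B\mathrm{Gal}_k$, and $\Pi_r(\mathcal O)\simeq\Pi_r(k)$ is the profinite set $\operatorname{Sper}k$ of orderings.*

*Proof.* Both statements are standard; we recall the second. Let $\alpha$ be a homomorphism from $\mathcal O$ to a real closed field. For $m$ in the maximal ideal, $t^2+t+m$ has a root, so $1-4m$ is a square. Hence $|\alpha(bm)|\le1/4$ for all $b\in\mathcal O$. The map from $\mathcal O$ to the convex hull of $\alpha(\mathcal O)$ is therefore local.

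Thus every point of $\operatorname{Sper}\mathcal O$ specialises to an ordering of $k$. That ordering is determined by the signs of the units of $\mathcal O$, so we get a continuous retraction $\rho\colon\operatorname{Sper}\mathcal O\to\operatorname{Sper}k$. Each fibre has a point to which all its points specialise. By continuity, $K\to\rho_*K$ is an equivalence on stalks for every constant $\pi$-finite sheaf $K$. ∎

### 3.2. The Kummer map

**Construction 3.5.** Let $K$ be $\pi$-finite, and consider the presheaf $K'(S)=(a_{\text{ét}}K)(S[i])$ with its $G$-action. Real étale stalks are computed at henselian local rings $\mathcal O$ with real closed residue field. For these, $\mathcal O[i]$ is strictly henselian. So the map $K\to K'$ of truncated presheaves is a real étale local equivalence. We obtain a map
$$a_{\text{ét}}K\to(a_{\text{rét}}K')^{hG}\simeq(a_{\text{rét}}K)^{BG}.$$
It is natural in $K$, and hence defines a natural map
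$$\nu_X\colon BG\times\Pi_r(X)\to\Pi(X).$$
For a real closed field $R$, this is the usual equivalence $BG\simeq\Pi(R)$.

For a homomorphism $\chi\colon\Gamma\to G$ from a finite group, compose $\nu_X$ with $B\chi+\mathrm{id}\colon B\Gamma\times BG\to BG$. The adjoint is a map
$$\kappa_\chi\colon BG\times\Pi_r(X)\to\Pi(X)^{B\Gamma}.$$
The Kummer map of Theorem A(1) is $\kappa_{\mathrm{id}}$.

Suppose that $2$ is invertible on $X$. Then $X[i]\to X$ is a $G$-torsor, so $\Pi(X)=\Pi(X[i])_{hG}$ lies over $BG$. The map $\nu_X$ is a map over $BG$. By naturality it suffices to check this for $\mathbb Z[1/2]$, whose real spectrum is the point $\operatorname{Sper}\mathbb R$. Thus $\nu_X$ is adjoint to a map
$$\kappa\colon\Pi_r(X)\to\operatorname{Sec}\Pi(X)=\Pi(X[i])^{hG},$$
and $\kappa_{\mathrm{id}}=BG\times\kappa$ under (2.1).

By naturality, $\kappa$ sends a point $a$ with values in a real closed field to $a_*$. For varieties over $\mathbb R$, the map $K'\to a_{\text{rét}}K$ is restriction from $S(\mathbb C)$ to $S(\mathbb R)$, so $\kappa$ is the map of Theorem 1.1. By 2.1(4), the fibre of $\Pi(X)^\wedge_2\to BG$ is $\Pi(X[i])^\wedge_2$. Hence $\Pi(X)^\wedge_2$ is the geometrically pro-$2$ homotopy type of [Hol].

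### 3.3. Sheaves on stacks

For a stack $X$, let $X_{\text{ét}}=\lim_{S\to X}S_{\text{ét}}$ be the limit of the small étale $\infty$-topoi of affine schemes over $X$, along the pullback functors. It is an $\infty$-topos. Let $D^{\ge0}(X)$ denote the sheaves of $\mathbb F_2$-complexes on it that lie in degrees $\ge0$. A sheaf of sets or of vector spaces is *constructible* if its pullback to every affine scheme is.

**Recollection 3.6.**

1. On $D^{\ge0}(X)$, the functor $\Gamma(X,-)$ commutes with filtered colimits. If $Z=\bigcap Z_\alpha$ is a filtered intersection of closed substacks, then $\Gamma(Z,\mathcal F)=\operatorname{colim}\Gamma(Z_\alpha,\mathcal F)$.
2. Let $j\colon V\to X$ be a quasi-compact open substack with closed complement $\iota\colon Z\to X$. Then $\iota_*$ commutes with every base change. Every $\mathcal F\in X_{\text{ét}}$ is the pullback of $\iota_*\iota^*\mathcal F\to\iota_*\iota^*j_*j^*\mathcal F\leftarrow j_*j^*\mathcal F$.
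3. (Smooth base change.) Suppose that $2$ is invertible on $X$. Let $g\colon Y'\to X$ be a map of stacks and $Y\to X$ a smooth one. Then $\Gamma(Y,g_*\mathcal F)=\Gamma(Y\times_XY',\mathcal F)$ for $\mathcal F\in D^{\ge0}(Y')$.

For schemes, (1) and (3) are in [SGA4, VII and XVI], and (2) is the usual open–closed gluing. They extend to stacks by induction on the level, using the Čech nerve of an atlas, whose face maps are smooth; cf. [LZ].

**Lemma 3.7.** *Every sheaf of $\mathbb F_2$-vector spaces on a stack $X$ is a filtered colimit of constructible ones.*

*Proof.* Let $W\to S$ be a smooth map of affine schemes. On sheaves of sets on $S$, the functor $\Gamma(W,-)$ is corepresented by the sheaf $\pi_0(W/S)$ of components of the geometric fibres. This sheaf is constructible and commutes with base change ([LMB, 6.8], [Ro]).

The same holds when $W$ is a stack smooth over $S$. Choose affine covers $W_0\to W$ and $W_1\to W_0\times_WW_0$, and take the coequaliser of $\pi_0(W_1/S)\rightrightarrows\pi_0(W_0/S)$.

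Now let $W\to X$ be smooth with $W$ affine. The sheaves $\pi_0(W\times_XS/S)$ glue to a constructible sheaf $\pi_0(W/X)$ corepresenting $\Gamma(W,-)$. These functors preserve filtered colimits and jointly detect isomorphisms. So the sheaves $\mathbb F_2[\pi_0(W/X)]$ are finitely presented generators. Every sheaf is then a filtered colimit of finite colimits of them, and these finite colimits are constructible. ∎

### 3.4. Families of $2$-profinite anima

**Definition 3.8.** A *family* on $X$ is a left exact functor $E$ from $2$-finite anima to $X_{\text{ét}}$. For a stack $Y\to X$, or an object $Y$ of $X_{\text{ét}}$, define $\Pi(Y,E)\in\mathbf P_2$ by
$$\operatorname{Map}(\Pi(Y,E),K)=\Gamma(Y,E(K)).$$

Families are pulled back and pushed forward by composing with $g^*$ and $g_*$. The constant sheaf functor is a family $\mathbb 1$, with $\Pi(Y,\mathbb 1)=\Pi(Y)^\wedge_2$. It is the initial family, because it is left Kan extended from the one-point anima. So $\Pi(Y,E)$ maps naturally to $\Pi(Y)^\wedge_2$.

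The rule $Y\mapsto C^*\Pi(Y,E)$ is a sheaf $\mathcal C(E)\in D^{\ge0}(X)$ of $E_\infty$-algebras. Its underlying sheaf of spectra has $m$-th term $E(K(\mathbb F_2,m))$. Hence $\mathcal C$ commutes with pullback and pushforward. In particular, $C^*\Pi(Y,E)=\Gamma(Y,\mathcal C(E))$ for every stack $Y\to X$.

**Lemma 3.9.** *In the situation of 3.6(2), let $E$ be a family on $X$ and put $E'=\iota^*j_*j^*E$. Then*
$$\Pi(Y,E)\simeq\Pi(Y_Z,E)\sqcup_{\Pi(Y_Z,E')}\Pi(Y_V,E)$$
*in $\mathbf P_2$ for $Y=X$. If $2$ is invertible on $X$, this holds naturally for all stacks $Y$ smooth over $X$.*

*Proof.* Take sections over $Y$ in the gluing square for $E(K)$. This gives the asserted pushout, with $\Pi(Y,j_*j^*E)$ in place of $\Pi(Y_V,E)$. For $Y=X$ the two agree by definition. For smooth $Y$, the map $\Pi(Y_V,E)\to\Pi(Y,j_*j^*E)$ is an $\mathbb F_2$-equivalence by 3.6(3), and hence an equivalence. ∎

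## 4. Proofs of the main theorems

### 4.1. Schemes and $p$-groups

**Proposition 4.1.** *Let $X$ be a qcqs scheme and $P$ a finite $p$-group. The constant maps and the maps $\kappa_\chi$ give an $\mathbb F_p$-equivalence*
$$\Pi(X)\ \sqcup\coprod_{\chi\colon P\twoheadrightarrow G}BG\times\Pi_r(X)\longrightarrow\Pi(X)^{BP}.$$

*Proof.* Apply $C^*(-,\mathbb F_p)$ and let $X$ vary. By Recollection 3.3 and Proposition 2.4(1), both sides take Nisnevich squares to pullbacks and $\emptyset$ to $0$. They are therefore Nisnevich sheaves [BH, Appendix A]. They lie in degrees $\ge0$, so we may check on stalks. By continuity and Lemma 3.4, we may assume that $X=\operatorname{Spec}k$ for a field $k$.

The target is now the groupoid of homomorphisms $P\to\mathrm{Gal}_k$, with morphisms given by conjugation. The trivial homomorphism contributes $B\mathrm{Gal}_k$. By Artin–Schreier theory, every nontrivial finite subgroup of $\mathrm{Gal}_k$ has order $2$, and conjugacy classes of involutions correspond to orderings of $k$. Moreover, an involution generates its own centraliser, since a real closure of $k$ has no nontrivial $k$-automorphism. So the nontrivial homomorphisms contribute one copy of $BG$ for each $\chi$ and each ordering. The map is therefore an equivalence. ∎

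In particular, $[BG,\Pi(\mathbb Z)]$ has exactly two elements, the constant map and the real place. By naturality, $\kappa_{\mathrm{id}}$ takes values in $\operatorname{Arch}\Pi(X)$ for every stack $X$.

The same description holds for $\mathbb Z[1/2]$. There the real place is also the only class whose composite to $BG$ is the identity. So for every stack over $\mathbb Z[1/2]$,
$$\operatorname{Arch}\Pi(X)=(M\Pi(X))_{\mathrm{id}}=BG\times\operatorname{Sec}\Pi(X).\tag{4.1}$$
For schemes over $\mathbb Z[1/2]$, Proposition 4.1 now shows that $\kappa$ is an $\mathbb F_2$-equivalence.

### 4.2. Descent for sections

In this subsection $p=2$, and all stacks are over $\mathbb Z[1/2]$. Let $\sigma$ be the conjugation of $X[i]$.

For a cover $U\to X$, let $U'\to X$ be the Weil restriction of $U[i]$ along $X[i]\to X$. Thus a lift of $S\to X$ to $U'$ is a lift of $S[i]\to X$ to $U$. This construction commutes with base change in $X$. Write $U'_\bullet$ for its Čech nerve and $e\colon U'\times_XX[i]\to U$ for evaluation.

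**Lemma 4.2.**

1. *The map $(e,\ e\circ(1\times\sigma),\ \mathrm{pr}_2)\colon U'\times_XX[i]\to U\times_XU\times_XX[i]$ is an equivalence. In particular, $U'\to X$ is a smooth map of stacks.*
2. *The map $U'\to X$ is a local epimorphism for the real étale topology.*

*Proof.* If $S$ maps to $X[i]$, then $S[i]=S\sqcup S$. This gives (1).

For (2), let $S\to X$ be a map from an affine scheme. Choose an affine étale cover $W\to S$ that lifts to $U$. Then $W'\to S$ is étale and lifts to $U'$. Every point of $S$ with values in a real closed field $R$ lifts to $W'$, because $R[i]$ is algebraically closed. ∎

**Theorem 4.3.** *For every cover $U\to X$ and every family $E$ on $X$, the map*
$$C^*\operatorname{Sec}\Pi(X,E)\longrightarrow\operatorname{Tot}C^*\operatorname{Sec}\Pi(U'_\bullet,E)$$
*is an equivalence.*

*Proof.* Let $\Phi(X,E)$ be the fibre of this map. It lies in degrees $\ge0$. For stacks over $X$, we form $\Phi$ with the pulled back cover. Suppose that the theorem is false. Choose $X,U,E$ and a class
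$$0\ne a\in H^n\Phi(X,E)$$
with $n$ minimal among all counterexamples.

**Step 1: we may assume that $a$ vanishes on every closed substack other than $X$.** Let $Z=\bigcap Z_\alpha$ be a filtered intersection of closed substacks. By 3.6(1), we have $\Pi(Y_Z,E)=\lim\Pi(Y_{Z_\alpha},E)$ for every stack $Y\to X$. The functor $\operatorname{Sec}$ preserves limits, and $\operatorname{Tot}$ preserves filtered colimits in degrees $\ge0$. Hence $\Phi(Z,E)=\operatorname{colim}\Phi(Z_\alpha,E)$.

By Zorn's lemma, there is a minimal closed substack on which $a\neq0$. Replace $X$ by it. It is nonempty, since $\Phi(\emptyset,E)=0$.

**Step 2: $a$ is nonzero on every nonempty quasi-compact open $V\subset X$.** Let $Z$ be the reduced complement. Apply Lemma 3.9 to $X$ and to each $U'_m$, and then apply Proposition 2.4(1). We obtain an exact sequence
$$H^{n-1}\Phi(Z,E')\to H^n\Phi(X,E)\to H^n\Phi(Z,E)\oplus H^n\Phi(V,E).$$
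The first term vanishes by the minimality of $n$, and $a|_Z=0$ by Step 1. So $a|_V\ne0$.

**Step 3: $a$ is nonzero on every finite étale cover $W\to V$ of constant odd degree.** Let $W_\bullet$ be the Čech nerve. For every stack $Y\to V$, the complex
$$0\to H^*(Y,\mathcal C(E))\to H^*(Y\times_VW_0,\mathcal C(E))\to H^*(Y\times_VW_1,\mathcal C(E))\to\cdots$$
is exact, since the trace along the first factor $W$ is a contracting homotopy. Apply Proposition 2.4(2) for $Y=V$ and for $Y=U'_m\times_XV$. This gives $\Phi(V,E)=\operatorname{Tot}\Phi(W_\bullet,E)$. All terms lie in degrees $\ge n$, so $H^n\Phi(V,E)\to H^n\Phi(W,E)$ is injective.

**Step 4: a Künneth formula at a generic point.** Choose an affine atlas $S\to X$ and a geometric point over a generic point of $S$. Let $\xi$ be the resulting geometric point of $X$. A constructible sheaf on $S$ is locally constant near each generic point. Since smooth maps are open, every constructible sheaf on $X$ is locally constant on a quasi-compact open neighbourhood of $\xi$.

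Consider the colimit, over the quasi-compact open neighbourhoods $V$ of $\xi$, of the categories of finite étale $V$-stacks. It is a Galois category with fibre functor at $\xi$. Indeed, a map that is bijective at $\xi$ is an isomorphism over an open and closed neighbourhood of $\xi$ in $V$. Let $\pi$ be its Galois group and $P\subset\pi$ a Sylow $2$-subgroup.

Let $I$ be the category of pairs $(W,w)$, where $W$ is finite étale over some such $V$ and $w\in W_\xi$ is fixed by $P$. Morphisms are pointed maps over $X$. Products and equalisers show that $I$ is cofiltered. The orbit $\pi w$ has odd cardinality, so every object receives a map from one of constant odd degree. By Step 3,
$$a\ne0\quad\text{in}\quad\operatorname{colim}_{W\in I^{\mathrm{op}}}H^n\Phi(W,E).\tag{4.2}$$

For a stack $Y\to X$, put
$$\Gamma_\xi(Y,\mathcal F)=\operatorname{colim}_W\Gamma(Y\times_XW,\mathcal F),\qquad\Pi_\xi(Y,E)=\lim_W\Pi(Y\times_XW,E).$$
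Write $\Pi_\xi(Y)=\Pi_\xi(Y,\mathbb 1)$ and $B=\Pi_\xi(X)$. We claim that for all $\mathcal F\in D^{\ge0}(X)$, the map
$$\Gamma_\xi(Y,\mathbb F_2)\otimes_{\Gamma_\xi(X,\mathbb F_2)}\Gamma_\xi(X,\mathcal F)\longrightarrow\Gamma_\xi(Y,\mathcal F)\tag{4.3}$$
is an equivalence.

Both sides are exact in $\mathcal F$ and commute with filtered colimits in $D^{\ge0}(X)$. By truncation and Lemma 3.7, we may assume that $\mathcal F$ is a constructible sheaf in degree $0$. It is then locally constant near $\xi$. The pro-$2$ group $P$ fixes a full flag in $\mathcal F_\xi$, so the finite étale stack of full flags in $\mathcal F$ defines an object $W$ of $I$. On $W$, the sheaf $\mathcal F$ is an iterated extension of constant sheaves $\mathbb F_2$. The map (4.3) depends only on $\mathcal F|_W$, and it is an equivalence for $\mathbb F_2$. This proves the claim.

Now let $Y\to X$ be smooth, let $g\colon Y_1\to X$ be any map of stacks, and let $E_1$ be a family on $Y_1$. Apply (4.3) to $\mathcal F=g_*\mathcal C(E_1)$. By smooth base change and 2.1(4), we obtain
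$$\Pi_\xi(Y\times_XY_1,E_1)\simeq\Pi_\xi(Y)\times_B\Pi_\xi(Y_1,E_1).\tag{4.4}$$

**Step 5: every section $s\colon BG\to B$ lifts to $\Pi_\xi(U')$.** For $Y$ smooth over $X$, regard $\Pi_\xi(Y)\times_{B,s}BG$ as a profinite anima $\phi(Y)$ with $G$-action. By (4.4), $\phi$ takes products over $X$ to products.

The object $\phi(X[i])$ is the free orbit $G$, on which $\sigma$ acts by translation. The object $\phi(U)$ is nonempty. Indeed, $U\to X$ is surjective, so $H^0B\to H^0\Pi_\xi(U)$ is injective, and $\Pi_\xi(U)\to B$ is surjective on $\pi_0$.

Evaluation gives an equivariant map $\phi(e)\colon\phi(U')\times G\to\phi(U)$. By Lemma 4.2(1), its adjoint
$$\phi(U')\to\operatorname{Map}(G,\phi(U))$$
is an equivalence. Thus $\phi(U')$ is coinduced. The anima of lifts of $s$ is therefore $\phi(U')^{hG}\simeq\phi(U)$, which is nonempty.

**Conclusion.** By (4.4), $\Pi_\xi(U'_\bullet,E)$ is the Čech nerve of the base change of $\Pi_\xi(U')\to B$ to $\Pi_\xi(X,E)$. Since $\operatorname{Sec}$ preserves limits, $\operatorname{Sec}\Pi_\xi(U'_\bullet,E)$ is the Čech nerve of a base change of $\operatorname{Sec}\Pi_\xi(U')\to\operatorname{Sec}B$. This map is surjective on $\pi_0$ by Step 5. So 2.1(5) gives
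$$C^*\operatorname{Sec}\Pi_\xi(X,E)\simeq\operatorname{Tot}C^*\operatorname{Sec}\Pi_\xi(U'_\bullet,E).$$
Commuting $\operatorname{Tot}$ with the filtered colimit, we find $\operatorname{colim}_W\Phi(W,E)=0$. This contradicts (4.2). ∎

### 4.3. Proof of Theorem A

*Proof of (2).* The second map is an equivalence by Proposition 2.4(1), because $\operatorname{Sec}(\Pi(X)^\wedge_2)$ is $2$-profinite. We show by induction on the level $n$ that $\kappa$ is an $\mathbb F_2$-equivalence. Affine schemes were treated in §4.1.

Let $X$ have level $\le n$ and choose an affine atlas $U\to X$. Then $U\times_XU$ has level $\le n-1$, and hence so do all terms $U_m$ of the Čech nerve. Lemma 4.2(1) gives $U'_m[i]\simeq U_{2m+1}[i]$. So every $U'_m$ has level $\le n-1$. Consider the square
$$\begin{array}{ccc}
C^*\operatorname{Sec}\Pi(X)&\longrightarrow&\operatorname{Tot}C^*\operatorname{Sec}\Pi(U'_\bullet)\\
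\downarrow&&\downarrow\\
C^*\Pi_r(X)&\longrightarrow&\operatorname{Tot}C^*\Pi_r(U'_\bullet).
\end{array}$$
The top map is an equivalence by Theorem 4.3 for $E=\mathbb 1$, together with Proposition 2.4(1). The bottom map is one by Lemma 4.2(2), and the right map is one by induction. Hence so is the left map.

*Proof of (1).* By Proposition 2.4(1), the real place stays nonconstant in $\Pi(\mathbb Z)^\wedge_2$. For any $A$ over $\Pi(\mathbb Z)^\wedge_2$, let $\operatorname{Arch}A$ be the open and closed part of $MA$ lying over this class. The functor $\operatorname{Arch}$ preserves $\mathbb F_2$-equivalences and $\mathbb F_2$-pushouts, because $M$ does.

Apply Lemma 3.9 with $Y=X$, $E=\mathbb 1$, $V=X[1/2]$ and $Z=X\otimes\mathbb F_2$. The maps from $\Pi(Z,\mathbb 1)$ and $\Pi(Z,E')$ to $\Pi(\mathbb Z)^\wedge_2$ factor through $\Pi(\mathbb F_2)^\wedge_2=B\mathbb Z_2$. Every map $BG\to B\mathbb Z_2$ is nullhomotopic. So $\operatorname{Arch}$ of these two objects is empty, and
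$$\operatorname{Arch}\Pi(X[1/2])\to\operatorname{Arch}\Pi(X)$$
is an $\mathbb F_2$-equivalence. Also $\Pi_r(X[1/2])\simeq\Pi_r(X)$, because the open immersion $\operatorname{Spec}\mathbb Z[1/2]\to\operatorname{Spec}\mathbb Z$ is a real étale cover. Now apply (2) and (4.1) to $X[1/2]$. ∎

### 4.4. Proof of Theorem B

Let $X$ be a qcqs scheme and put $Y=\Pi(X)$. Equivalences can be checked on underlying anima, so we work with ordinary mapping anima. For a finite group $N$, call a map from $BN$ *locally null* if its restriction to every subgroup of prime power order is homotopic to a constant map.

**Lemma 4.4.** *The constant maps identify the underlying anima of $Y$ with the anima of locally null maps $BN\to Y$.*

*Proof.* It suffices to show that the pointed locally null maps form a contractible anima, for each geometric base point. Such a map is trivial on $\pi_1$, since $N$ is generated by its Sylow subgroups. It therefore lifts uniquely to the universal cover of $Y$, and the lift is locally null. This universal cover is the homotopy type of a qcqs scheme, namely the limit of all pointed finite étale $X$-schemes.

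So we may assume that $Y$ is simply connected. Then $Y=\prod_pY^\wedge_p$, and it is enough to prove the assertion for each $Y^\wedge_p$.

First let $N$ be a $p$-group. By Propositions 4.1 and 2.4(1), the map $Y^\wedge_p\to(Y^\wedge_p)^{BN}$ is an $\mathbb F_p$-equivalence onto an open and closed part. Both sides are $p$-profinite, so it is an equivalence onto that part.

In general, let $P\subset N$ be a Sylow $p$-subgroup and put $J_m=(N/P)^{m+1}$. Then $BN=|(J_\bullet)_{hN}|$. Each $(J_m)_{hN}$ is a disjoint union, indexed by $J_m/N$, of classifying anima of subgroups of conjugates of $P$. By the previous paragraph, the maps $BN\to Y^\wedge_p$ that are null on $BP$ form the anima
$$\operatorname{Tot}\operatorname{Map}(J_\bullet/N,Y^\wedge_p)=\operatorname{Map}(|J_\bullet/N|,Y^\wedge_p).$$
Averaging over $N/P$ gives an $N$-equivariant contraction of the augmented complex $\mathbb F_p[J_\bullet]\to\mathbb F_p$. Taking coinvariants shows that $|J_\bullet/N|$ is $\mathbb F_p$-acyclic. So the displayed anima is that of the constant maps. ∎

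*Proof of Theorem B.* Let $f\colon B\Gamma\to Y$ be a map. For each subgroup $P$ of prime power order, Proposition 4.1 attaches to $f|_{BP}$ a character $\chi_P\colon P\to G$. It is trivial exactly when $f|_{BP}$ is null. These characters are compatible with restriction and conjugation. By the stable element theorem for $H^1(\Gamma,\mathbb F_2)$, they are the restrictions of a unique $\chi_f\colon\Gamma\to G$. The map $f$ is locally null on $\ker\chi_f$.

Fix a character $\chi$ with kernel $N$. We have $\operatorname{Map}(B\Gamma,Y)=\operatorname{Map}(BN,Y)^{h\Gamma/N}$. By Lemma 4.4, the maps that are locally null on $N$ therefore form the anima $\operatorname{Map}(B(\Gamma/N),Y)$. This is the argument of Zabrodsky's lemma; cf. [Mi].

If $\chi$ is trivial, we obtain $Y$. If $\chi$ is surjective, the maps with $\chi_f=\chi$ correspond to the non-null maps $BG\to Y$. By Proposition 4.1, these are exactly the archimedean ones. This proves the equivalence. The formula for $[B\Gamma,\Pi(X)]$ follows from Theorem A(1). ∎

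### 4.5. Proof of Theorem C

Put $A=\Pi_r(X)$ and consider the maps $A\to K^{hG}\to K$. Let $K\to B\Gamma$ classify a torsor $Y\to X[i]$ under a finite group $\Gamma$. Let $W\to X$ be the Weil restriction of $Y$ along $X[i]\to X$. It is finite étale, and $\Gamma$ acts on it.

We have $W[i]=Y\times_{X[i]}\sigma^*Y$. So $\Pi(W[i])=K\times_{B\Gamma\times B\Gamma}*$, where $G$ exchanges the two factors $B\Gamma$. Taking homotopy fixed points gives
$$\operatorname{Sec}\Pi(W)=K^{hG}\times_{B\Gamma}*.$$
On real étale stalks, $W\to X$ is a $\Gamma$-torsor. Hence $\Pi_r(W)\to A$ is a $\Gamma$-covering. By the naturality of $\kappa$, it is $A\times_{B\Gamma}*$. Theorem A for $W$ now says that $A\to K^{hG}$ remains an $\mathbb F_2$-equivalence after pullback along $\Pi(Y)\to K$.

The universal cover $\widetilde K$ of the base point component of $K$ is a cofiltered limit of open and closed parts of such torsors. So
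$$A\times_K\widetilde K\longrightarrow K^{hG}\times_K\widetilde K\tag{4.5}$$
is an $\mathbb F_2$-equivalence. In particular, it is a $\pi_1K$-equivariant bijection on $\pi_0$. Comparing the stabilisers of the base point components shows that $\pi_1A$ and $\pi_1K^{hG}$ have the same image in $\pi_1K$.

The base point component of the source of (4.5) is $F$. Let $F_1$ be that of the target. Then $F\to F_1$ is an $\mathbb F_2$-equivalence.

The section $s$ gives a $G$-action on $\widetilde K$, the fibre of $K\to\tau_{\le1}K$. The map $(\tau_{\le1}K)^{hG}\to\tau_{\le1}K$ has discrete fibres. So $F_1$ is also the base point component of
$$\widetilde K^{hG}=\prod_\ell(\widetilde K^\wedge_\ell)^{hG}.$$
The factor at $2$ is $2$-profinite. By 2.1(6), the factor at an odd prime $\ell$ is simply connected with homotopy groups $(\pi_n(K)_\ell)^G$, and so it is $\mathbb F_2$-acyclic. Therefore
$$F_1\simeq F^\wedge_2\times\prod_{\ell\ne2}(\widetilde K^\wedge_\ell)^{hG}.$$
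This proves the formula for $n\ge2$. It also identifies $\ker(\pi_1K^{hG}\to\pi_1K)=\pi_1F_1$ with $N/N'$. Together with the equality of the images in $\pi_1K$, this proves the formula for $\pi_1$. ∎

**Example 4.5.** For $\mathbb P^1_{\mathbb R}$, conjugation has degree $-1$ on $S^2$ and acts trivially on $\pi_3S^2$. Thus the anima of sections has $\pi_1=\mathbb Z_2$ and $\pi_3=\prod_{\ell\ne2}\mathbb Z_\ell$. The real homotopy type is $B\widehat{\mathbb Z}$.

### 4.6. Sharpness and the proof of Theorem D

**Example 4.6.** Neither finiteness condition in Theorem A can be dropped.

1. Let $Q_n$ be the affine quadric $x_0^2+\dots+x_n^2=-1$ over $\mathbb R$, and let $X=\coprod_nQ_n$. This scheme is smooth and separated, and its real spectrum is empty. The space $Q_n(\mathbb C)$ is equivariantly homotopy equivalent to the antipodal sphere $S^n$. So $H^j\Pi(X)=\prod_nH^j(\mathbb{RP}^n,\mathbb F_2)$. A non-principal ultrafilter on $\mathbb N$ defines a component $A$ of $\Pi(X)$, and $H^jA$ is the corresponding ultraproduct. Hence $A\to BG$ is an $\mathbb F_2$-equivalence. By Proposition 2.4(1), it has a section.

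2. By the Kan–Thurston theorem in the form of [Le], there is a homology equivalence $B\Lambda\to\mathbb{RP}^\infty$ with $B\Lambda$ an increasing union of finite aspherical complexes. In particular, $\Lambda$ is torsion-free. Let $X$ be the classifying stack of $\Lambda$ over $\mathbb R$. It is quasi-compact but not quasi-separated. All $\Lambda$-torsors over real closed fields are trivial, so $\operatorname{Spec}\mathbb R\to X$ is a real étale local epimorphism, and $\Pi_r(X)$ is connected. But $\Pi(X)^\wedge_2=BG\times BG$. By Proposition 2.4(1), $\operatorname{Sec}\Pi(X)$ has two components.

*Proof of Theorem D.* Clearly (1) implies (2).

Over an algebraically closed field, classes of sections are components of the scheme, so (1) holds. Over a real closed field, every component of the real spectrum of a scheme of finite type contains a rational point [BCR, Chapter 7]. So (1) follows from Theorem A. Thus (3) implies (1).

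Suppose that (3) fails. We first find a finite extension $L/k$ and a surjection $\psi\colon\mathrm{Gal}_L\to\mathbb Z_p$ for some prime $p$. The field $k(i)$ is not algebraically closed. So some finite extension of it has a cyclic extension of prime degree $p$. This stays true after adjoining $\mu_p$; call the resulting field $L$. By Kummer theory, there is a $b\in L^\times$ that is not a $p$-th power. If $\mu_{p^\infty}\subset L$, then $L(b^{1/p^\infty})/L$ is a $\mathbb Z_p$-extension. Otherwise $L(\mu_{p^\infty})/L$ is one.

Let $C$ be the affine line with $0$ and $1$ identified. Then $C(\mathbb C)\simeq S^1$. The cycles of affine lines form a $\widehat{\mathbb Z}$-torsor over $C$, which is geometrically the universal cover. This torsor splits over the normalisation $\mathbb A^1$, and hence at every $L$-point of $C$.

Let $Y$ be the Weil restriction of $C_L$ to $k$. It is affine, and $Y_{\bar k}=C_{\bar k}^{[L:k]}$. By Riemann existence and invariance under extension of algebraically closed fields of characteristic $0$ [HHW2], $Y_{\bar k}$ is a $K(\pi,1)$. Its fundamental group is the $\mathrm{Gal}_k$-module $\Lambda$ coinduced from the trivial $\mathrm{Gal}_L$-module $\widehat{\mathbb Z}$.

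By the fundamental fibre sequence [HHW1], $Y$ is a $K(\pi,1)$ too. Taking the node as base point, its classes of sections are
$$H^1(k,\Lambda)=\operatorname{Hom}(\mathrm{Gal}_L,\widehat{\mathbb Z}).$$
The class of a point of $Y(k)=C(L)$ is the fibre of the above torsor, and is therefore $0$.

Let $s$ be a section of class $\psi$, where we regard $\mathbb Z_p$ as a factor of $\widehat{\mathbb Z}$. The open subgroup $p\Lambda\cdot s(\mathrm{Gal}_k)$ of $\pi_1Y$ defines a geometrically connected finite étale cover $X\to Y$, to which $s$ lifts. A rational point of $X$ would give a point of $Y$ whose class in $H^1(k,\Lambda/p)$ is $\psi\bmod p$, which is nonzero. So $X(k)=\emptyset$, and (2) fails. ∎
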